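\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\title{Bounds on the $U(1)_{B_3-L_2}$ Explanation of the Neutral Current
$B-$Anomalies for Arbitrary Quark Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $Z'$ boson coupled to third family baryon number minus second family lepton
number is a candidate explanation of the anomalies in $b\to s\ell^+\ell^-$
decays. Published limits on its mass, 1.9~TeV without kinetic mixing and
2.8~TeV with it, rest on an ansatz for the quark mixing matrices. We remove
this ansatz. We derive a sharp inequality which bounds the coupling of the $Z'$
to hypercharge from below in terms of the $b\to se^+e^-$ and $b\to s\mu^+\mu^-$
Wilson coefficients alone. It implies a minimum di-lepton rate at the LHC that
no choice of quark mixing can reduce. If the coefficients lie within $2\sigma$
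of a model-independent global fit, the domain
$0.15~\text{TeV}<M_{Z'}<5.1$~TeV is excluded at the 95\% confidence level, for
all quark mixing matrices and all values of the kinetic mixing. The exclusion
reaches 5.9~TeV when the usual $B_s-\overline{B_s}$ mixing bound applies. The
calculation is analytic and uses only published search limits and two
inequalities between parton luminosities.
\end{abstract}

\section{Introduction\label{sec:intro}}

Branching ratios and angular distributions in $b\to s\mu^+\mu^-$ decays remain
in tension with Standard Model (SM) predictions~\cite{Alguero,Alvarez}. The
ratios $R_K$ and $R_{K^*}$, which compare muons with electrons, have agreed
with the SM since 2022~\cite{LHCb}. Hadronic effects may yet account for these
neutral current $B-$anomalies (NCBAs)~\cite{Ciuchini}. Here we suppose instead
that they come from new contributions to
\begin{equation}
{\cal L}_{BSM}=-{\cal N}\sum_{\ell=e,\mu}C_9^\ell\,
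(\bar s\gamma^\rho P_Lb)(\bar\ell\gamma_\rho\ell)+H.c.,
\qquad {\cal N}=\frac1{(36~\text{TeV})^2}. \label{C9}
\end{equation}
Writing $\Delta:=C_9^\mu-C_9^e$, the global fit of Ref.~\cite{Alguero}
(Table~9, Scenario~7) finds
\begin{equation}
C_9^e=-0.97^{+0.25}_{-0.24},\qquad \Delta=-0.21^{+0.19}_{-0.18}, \label{fit}
\end{equation}
with a pull of $5.6\sigma$ from the SM.

A spontaneously broken $U(1)_{B_3-L_2}$ gauge symmetry was put forward in
Refs.~\cite{Alonso,Bonilla} as a source of $C_9^\mu$. In Ref.~\cite{Allanach20},
Allanach studied a simplified version in which right-handed quarks do not mix
and left-handed down quarks mix through a single angle $\theta_{sb}$. Requiring
$C_9^\mu$ to be within $2\sigma$ of the fit of that time, he excluded
$0.15~\text{TeV}<M_{Z'}<1.9$~TeV. A later analysis using different methods
excluded 0.2--1~TeV and much of the lighter region~\cite{ABC}.

That model has $C_9^e=0$. In Ref.~\cite{AG}, Allanach and Gubernari showed that
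kinetic mixing with hypercharge generates $C_9^e$ and improves the fit. The
same mixing couples the $Z'$ to valence quarks. Allanach~\cite{Allanach24} used
this to obtain $M_{Z'}>2.8$~TeV over the 95\% confidence level (CL) region of
Ref.~\cite{AG}. This is the strongest previous limit known to us, and these two
papers are the closest to the present one.

All of these limits use the same quark mixing ansatz, which the symmetry does
not imply. The ansatz matters. A larger $\theta_{sb}$ produces the same Wilson
coefficients from smaller gauge couplings, and so can lower the LHC signal. The
angle is normally limited by $B_s-\overline{B_s}$ mixing, but a small
right-handed coupling cancels that constraint~\cite{Crivellin,BurasStangl}.

We shall show that the model has a minimum LHC signal nonetheless. Our main
result is that, for Wilson coefficients in the region (\ref{region}) below,
\begin{equation}
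0.15~\text{TeV}<M_{Z'}<5.1~\text{TeV} \label{main}
\end{equation}
is excluded for every quark mixing and every kinetic mixing. No meson mixing
constraint is used to obtain (\ref{main}). The region is based on (\ref{fit})
and differs from the one used in Ref.~\cite{Allanach24}; we compare the two in
\S\ref{sec:disc}.

The model is defined in \S\ref{sec:model}, and the inequality which replaces
the ansatz is derived in \S\ref{sec:general}. In \S\ref{sec:phen} we turn it
into a minimum di-lepton rate and confront that rate with searches. We discuss
the scope of the result in \S\ref{sec:disc}. Appendix~\ref{app} treats the
mixing of the neutral gauge bosons.

\section{$B_3-L_2$ Model\label{sec:model}}

We take the field content of Ref.~\cite{Allanach20}. The extra charge $X$ is 1
for third family quarks and $-3$ for second family leptons. It vanishes for the
other fermions and for the Higgs doublet. A SM singlet flavon gives the gauge
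field $X_\mu$ a mass parameter $M_X$. The right-handed neutrinos are too heavy
to appear in $Z'$ decays, and we neglect Higgs-flavon mixing. Including kinetic
mixing~\cite{Holdom} with the hypercharge field $B_\mu$,
\begin{equation}
{\cal L}={\cal L}_{SM}-\frac14X_{\mu\nu}X^{\mu\nu}
-\frac\epsilon2B_{\mu\nu}X^{\mu\nu}+\frac12M_X^2X_\mu X^\mu-g_XX_\mu J_X^\mu,
\qquad |\epsilon|<1. \label{lag}
\end{equation}
In the fermion mass eigenbasis,
\begin{equation}
J_X^\rho=\sum_{P}\overline{\bf P}\Lambda^{(P)}\gamma^\rho{\bf P}
-3\bar\mu\gamma^\rho\mu-3\bar\nu_\mu\gamma^\rho P_L\nu_\mu,\qquad
\Lambda^{(P)}:=V_P^\dagger\,\text{diag}(0,0,1)\,V_P,
\end{equation}
where $P\in\{u_L,d_L,u_R,d_R\}$ and bold symbols are vectors in family space.
The unitary matrices $V_P$ are arbitrary, except that $V_{u_L}^\dagger V_{d_L}$
is the CKM matrix. We retain the identification of $L_2$ with muon number,
which is what distinguishes the model from $B_3-L_3$. We work at tree level.

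It is convenient to define
\begin{equation}
g:=\frac{g_X}{\sqrt{1-\epsilon^2}},\quad
a:=-\frac{\epsilon g'}{\sqrt{1-\epsilon^2}},\quad
M:=\frac{M_X}{\sqrt{1-\epsilon^2}},\quad
t:=\frac ga,\quad m:=\frac M{\text{TeV}},
\end{equation}
where $g'=0.357$ is the hypercharge coupling. For the weak mixing angle we use
$s_W^2=1-c_W^2=0.231$. Appendix~\ref{app} shows that $M_{Z'}=M$ up to
negligible corrections, and that the $Z'$ couples to fermions through
\begin{equation}
a\,(\rho Y-\sigma T_3+tX),\qquad
\rho:=1+s_W^2\delta,\quad \sigma:=c_W^2\delta,\quad
\delta:=\frac{M_Z^2}{M^2-M_Z^2}. \label{coup}
\end{equation}
For $M\ge150$~GeV we have $0<\delta<0.59$, and hence
\begin{equation}
\rho\ge1,\qquad \rho-\sigma\ge0.68,\qquad 0\le\sigma/\rho\le0.4. \label{rs}
\end{equation}
For $M\ge1$~TeV, $\delta<0.01$ and we set it to zero.

To find the interactions relevant to $B$ decays, we write $B=c_WA-s_WZ$ in
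(\ref{lag}) and shift the photon field, $A\to A-\epsilon c_WX$. This removes
the kinetic mixing of the photon and leaves the mass terms diagonal. The field
$X_\mu$ now couples to $g_XJ_X-\epsilon g'c_W^2J_{em}$, where $J_{em}$ is the
electromagnetic current. At momenta far below $M_Z$ and $M$, all kinetic terms
of $Z_\mu$ and $X_\mu$ may be dropped. Integrating out $Z_\mu$ then gives the
SM neutral current interaction, and integrating out $X_\mu$ gives
\begin{equation}
{\cal L}_{\text{eff}}=-\frac1{2M^2}\left(gJ_X+ac_W^2J_{em}\right)^2.
\label{eff}
\end{equation}
No expansion in $\epsilon$ or in $M_Z/M$ has been made. Comparing with
(\ref{C9}),
\begin{equation}
C_9^e=-\frac{c_W^2\,ag\,\Lambda_{sb}}{{\cal N}M^2},\qquad
\Delta=-\frac{3g^2\Lambda_{sb}}{{\cal N}M^2},\qquad
\Lambda_{sb}:=\Lambda^{(d_L)}_{23}. \label{match}
\end{equation}
There is no axial lepton current. This agrees in form with the matching for a
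heavy $Z'$ in Ref.~\cite{AG}, where $|\Lambda_{sb}|=|\sin2\theta_{sb}|/2$.

\section{General Quark Mixing\label{sec:general}}

We need only two properties of the matrices $\Lambda^{(P)}$. Each is Hermitian
with eigenvalues in $[0,1]$, so $\Lambda^{(P)}-\frac12$ has operator norm at
most $\frac12$. No entry of a matrix exceeds its norm, and therefore
\begin{equation}
0\le\Lambda^{(P)}_{ii}\le1,\qquad
|\Lambda^{(P)}_{ij}|\le\tfrac12\quad(i\ne j). \label{entries}
\end{equation}
Secondly, $\text{Tr}\,\Lambda^{(P)}=\text{Tr}\,[(\Lambda^{(P)})^2]=1$.

Suppose that $C_9^e\ne0$. By (\ref{match}), $a$, $g$, $\Lambda_{sb}$ and
$\Delta$ are then all non-zero. The ratio of the two coefficients fixes the
ratio of the gauge couplings:
\begin{equation}
t=\frac{c_W^2\Delta}{3C_9^e}. \label{t}
\end{equation}
Eliminating $g$ instead gives
$|C_9^e|^2/|\Delta|=c_W^4a^2|\Lambda_{sb}|/(3{\cal N}M^2)$. Together with
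(\ref{entries}), this yields
\begin{equation}
\frac{a^2}{M^2}\ \ge\ \frac{6{\cal N}}{c_W^4}\frac{|C_9^e|^2}{|\Delta|}
\ =\ \frac{2{\cal N}|C_9^e|}{c_W^2|t|}. \label{key}
\end{equation}
Equality holds for $\theta_{sb}=\pm\pi/4$, so (\ref{key}) is sharp. If
$\Lambda_{sb}$ is complex, (\ref{t}) and (\ref{key}) also hold for the real
parts of $C_9^e$ and $\Delta$, because
$|\text{Re}\,\Lambda_{sb}|\le\frac12$. From now on the symbols denote these
real parts.

Near-universality of electrons and muons requires $g$ to be small. Since
$\Lambda_{sb}$ is bounded, a sizeable $C_9^e$ must then come from a large $a$.
The part of (\ref{coup}) that does not involve $X$ is proportional to the unit
matrix in family space, so it cannot be rotated away from the valence quarks.

\section{Phenomenology\label{sec:phen}}

We first specify the Wilson coefficients that the model must produce. We then
bound the branching ratios and production rate of the $Z'$, before applying the
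LHC limits.

\subsection{Fit to NCBAs}

Following the $2\sigma$ criterion of Ref.~\cite{Allanach20}, we say that the
model explains the NCBAs if
\begin{equation}
C_9^e\le-0.47,\qquad -0.57\le\Delta\le0.17,\qquad C_9^\mu\le-0.65.
\label{region}
\end{equation}
The first two conditions come from doubling the uncertainties in (\ref{fit}).
The third is the requirement made in Ref.~\cite{Allanach20}. It is a mild one,
since the best fit has $C_9^\mu=-1.17$~\cite{Alguero}. Right-handed quark
mixing also generates the operators with $P_L\to P_R$ in (\ref{C9}). The data
show no preference for them~\cite{Alguero}, and we impose (\ref{region})
whatever their coefficients.

There are two cases. If $\Delta<0$, (\ref{t}) and (\ref{key}) give
\begin{equation}
0<t\le0.311,\qquad a^2\ge9.43\times10^{-4}\,\frac{m^2}t
\ge3.03\times10^{-3}\,m^2. \label{pos}
\end{equation}
If $\Delta>0$, then $|C_9^e|\ge0.65+\Delta$, and
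\begin{equation}
-0.054\le t<0,\qquad a^2\ge0.024\,m^2. \label{neg}
\end{equation}

\subsection{$B_s-\overline{B_s}$ mixing}

Since $J_{em}$ conserves flavour, the contribution of (\ref{eff}) to meson
mixing depends on $g/M$ but not on $a$. For real $\Lambda_{sb}$ and
$\Lambda^{(d_R)}_{23}=0$, the bound used in Ref.~\cite{Allanach20} therefore
carries over:
\begin{equation}
|g\Lambda_{sb}|\le M/(194~\text{TeV}). \label{Bs}
\end{equation}
Whenever (\ref{Bs}) holds, (\ref{match}) and (\ref{region}) imply that
\begin{equation}
a^2\ge8.37\times10^{-3}\,m^2. \label{aBs}
\end{equation}

For general mixing, however, tree-level meson mixing cannot strengthen
(\ref{key}). To see this we use the cancellation of
Refs.~\cite{Crivellin,BurasStangl}. The new mixing amplitude of a meson made
from $q_i$ and $\bar q_j$ is proportional to $L^2+R^2+2\kappa LR$. Here
$L=\Lambda^{(q_L)}_{ij}$, $R=\Lambda^{(q_R)}_{ij}$, and $\kappa<-1$ is a ratio
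of hadronic matrix elements, roughly $-5$ for $B_s$. The amplitude vanishes at
\begin{equation}
R/L=|\kappa|-\sqrt{\kappa^2-1}<1.
\end{equation}
A complex rotation of two right-handed families can produce any $R$ with
$|R|\le\frac12$, so this value is always attainable. Now take
$\theta_{sb}=\pm\pi/4$. An $s_R$--$b_R$ rotation cancels the $B_s$ amplitude,
and a suitable $V_{u_R}$ cancels the $D^0$ amplitude. The $K^0$ and $B_d$
amplitudes vanish because the down quark does not appear in $J_X$. Thus
(\ref{key}) can be saturated with no tree-level contribution to any of the four
systems.

\subsection{$Z'$ width and perturbativity}

A species of massless Weyl fermion with $N_c$ colours and coupling matrix $G$
contributes $N_cM\,\text{Tr}(G^2)/(24\pi)$ to the total width $\Gamma$. Fermion
masses only reduce this. By the trace property in \S\ref{sec:general}, the sum
over species is independent of the $V_P$. Over the SM Weyl fermions,
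\begin{equation}
\sum Y^2=10,\quad \sum T_3^2=6,\quad \sum XY=8,\quad \sum X^2=39,\quad
\sum YT_3=\sum XT_3=0.
\end{equation}
From (\ref{coup}) we then obtain
\begin{equation}
\frac\Gamma M=\frac{a^2S}{24\pi},\qquad
S=10\rho^2+6\sigma^2+16\rho t+39t^2+S_B. \label{width}
\end{equation}
The term $S_B$ accounts for decays into $W^+W^-$ and $Zh$. It is less than 1
and tends to $1/4$ at large $M$ (see Appendix~\ref{app}). The leptonic
branching ratios are $BR(Z'\to\ell^+\ell^-)=N_\ell/S$, where
\begin{equation}
N_e=\frac{(\rho-\sigma)^2}4+\rho^2,\qquad
N_\mu=\left(\frac{\rho-\sigma}2+3t\right)^2+(\rho+3t)^2.
\end{equation}
For $M\ge1$~TeV these reduce to
\begin{equation}
S=\tfrac{41}4+16t+39t^2,\qquad N_e=\tfrac54,\qquad
N_\mu=\tfrac54+9t+18t^2. \label{heavy}
\end{equation}

As $a\to0$ we recover $\Gamma/M=13g^2/(8\pi)$, as in Ref.~\cite{Allanach20}. At
the point $\epsilon=-0.2$, $g_X=0.1$, we find $\Gamma/M=0.77\%$ and electron
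and muon branching ratios of 0.011 and 0.45. The numerical values in Table~2 of
Ref.~\cite{Allanach24} are $0.73\%$, 0.01 and 0.48.

In case (\ref{pos}), $S/t$ decreases with $t$ and is at least 61, so
$a^2S\ge0.057\,m^2$. In case (\ref{neg}), $a^2S\ge0.22\,m^2$. The
perturbativity condition $\Gamma/M<1$ therefore requires
\begin{equation}
M_{Z'}<37~\text{TeV} \label{upper}
\end{equation}
for every quark mixing.

\subsection{Minimum di-lepton rate}

The cross-section for a narrow spin-1 resonance decaying into $\ell^+\ell^-$
can be written as~\cite{Carena,Accomando}
\begin{equation}
\sigma_{\ell\ell}=c_u^\ell w_u+c_d^\ell w_d,\qquad
c_q^\ell=(g_{q_L}^2+g_{q_R}^2)\,BR(Z'\to\ell^+\ell^-). \label{cucd}
\end{equation}
The positive weights $w_u$ and $w_d$ are proportional to the luminosities of
$u\bar u+c\bar c$ and of $d\bar d+s\bar s+b\bar b$, respectively. They depend
on the mass and collider energy but not on the model. They may include the
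acceptance, because the chiral couplings affect only the part of the angular
distribution that is odd under $\ell^+\leftrightarrow\ell^-$.

Different initial flavours do not interfere. We may therefore discard all
down-type and flavour off-diagonal initial states and write
$\sigma_{\ell\ell}\ge c_u^\ell w_u$, where $c_u^\ell$ now denotes the smaller
of the values for up and charm. By (\ref{coup}), the relevant couplings are
\begin{equation}
a\left(\tfrac23\rho+t\Lambda^{(u_R)}_{ii}\right),\qquad
a\left(\tfrac16\rho-\tfrac12\sigma+t\Lambda^{(u_L)}_{ii}\right),
\qquad i\in\{1,2\}. \label{up}
\end{equation}

{\em Case $t>0$, $M\ge1$~TeV.} By (\ref{entries}), mixing can only increase the
two brackets in (\ref{up}). Using (\ref{key}),
\begin{equation}
c_u^\ell\ \ge\ \frac{17}{36}\frac{a^2N_\ell}S\ \ge\
\frac{17}{18}\frac{{\cal N}M^2|C_9^e|}{c_W^2}\,\frac{N_\ell}{tS}.
\label{rate}
\end{equation}
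On $0<t\le0.311$ we have $S\le19$ and $tS\le5.91$. Also,
\begin{equation}
N_\mu-0.97\,tS=1.25-0.9425t+2.48t^2-37.83t^3
\end{equation}
is a decreasing function which is still positive at $t=0.311$. Hence
$N_\mu/(tS)>0.97$, and
\begin{equation}
c_u^e\ge9.4\times10^{-5}\,m^2,\qquad c_u^\mu\ge4.3\times10^{-4}\,m^2.
\label{high}
\end{equation}
If (\ref{Bs}) holds, we may instead use (\ref{aBs}) and $N_\ell/S\ge1.25/19$ in
the first inequality of (\ref{rate}), to find
\begin{equation}
c_u^e,\ c_u^\mu\ge2.6\times10^{-4}\,m^2. \label{highBs}
\end{equation}

{\em Case $t>0$, $0.15~\text{TeV}\le M\le1$~TeV.} We keep only the right-handed
coupling in (\ref{up}). From (\ref{rs}) and (\ref{width}),
\begin{equation}
S/\rho^2\le\bar S:=12+16t+39t^2,\qquad
N_\mu\ge\bar N:=(0.34+3t)^2+(1+3t)^2.
\end{equation}
The function $\bar N-0.82\,t\bar S=1.1156-1.8t+4.88t^2-31.98t^3$ is again
decreasing and positive at $t=0.311$. With (\ref{pos}), this gives
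\begin{equation}
c_u^\mu\ge\frac49\frac{a^2\bar N}{\bar S}\ge3.4\times10^{-4}\,m^2. \label{low}
\end{equation}

{\em Case $t<0$, $M\ge0.15$~TeV.} Here mixing can reduce the couplings, but
only slightly. By (\ref{neg}), the square of the first coupling in (\ref{up})
is at least $0.375\rho^2a^2$. Moreover $N_\ell\ge(1+3t)^2\ge0.70$ and
$S/\rho^2\le12.2$. Thus $c_u^\ell\ge5.1\times10^{-4}\,m^2$ for both leptons,
which exceeds each of the bounds above.

It follows that (\ref{high}) and (\ref{low}) hold throughout (\ref{region}) in
their respective mass ranges, for all $V_P$ and all $\epsilon$. The same is
true of (\ref{highBs}) whenever (\ref{Bs}) holds.

\subsection{LHC $Z'$ searches}

We exclude a point by showing that its signal is at least that of an excluded
benchmark of the same mass. When a limit combines $e^+e^-$ and $\mu^+\mu^-$, we
require this in each channel separately. We adopt the usual treatment of
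resonance limits~\cite{Accomando,CMS21}: they depend on a narrow resonance only
through (\ref{cucd}), interference with the background is neglected, and adding
signal to an excluded hypothesis leaves it excluded.

We also take as inputs two properties of the parton luminosities at
13--13.6~TeV:
\begin{equation}
w_d\le w_u\quad(1\le m\le5.9),\qquad\qquad
w_u\ge4w_b\quad(0.15\le m\le1), \label{pdf}
\end{equation}
where $w_b$ is the $b\bar b$ weight. Both are conservative. The first expresses
the dominance of the valence up quark. For example, the partonic cross-sections
in Table~2 of Ref.~\cite{Allanach24} give
$w_d/w_u\approx(17/5)(0.0033/0.034)=0.33$ at 4.2~TeV. The second expresses the
smallness of the bottom sea: $w_u/w_b$ is of order ten at the $Z$ mass and
grows with $M$.

For $M\le1$~TeV, our benchmark is the model of Ref.~\cite{Allanach20} itself,
at $g=0.033\,m$ and $C_9^\mu=-0.65$. This point passes the indirect constraints
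of that paper, which finds it to be excluded by ATLAS di-muon searches for
$0.15<m<1.9$. Its $Z'$ is produced from a quark state that is 97\% bottom, and
we absorb the small strange admixture into $w_b$. Its di-muon branching ratio
is at most $18/33$, so
\begin{equation}
\sigma_{\mu\mu}\le2(0.033\,m)^2\,\tfrac{18}{33}\,w_b
\le3.0\times10^{-4}\,m^2w_u.
\end{equation}
This is smaller than the rate guaranteed by (\ref{low}). Hence $0.15<m\le1$ is
excluded.

\begin{table}
\begin{center}
\begin{tabular}{|llccc|}\hline
Benchmark & Channel & $\hat c_u+\hat c_d$ & Limit/TeV & Excluded $m$\\ \hline
Vector mediator & $ee+\mu\mu$ & $2.7\times10^{-5}$ & 1.92~\cite{CMS21}
& 1--1.92\\
Axial mediator & $ee+\mu\mu$ & $3.32\times10^{-4}$ & 3.41~\cite{CMS21}
& 1.89--3.41\\
$Z'_\psi$ & $\mu\mu$ & $1.58\times10^{-3}$ & 4.29~\cite{CMS21} & 1.92--4.29\\
$Z'_\psi$ & $ee+\mu\mu$ & $1.58\times10^{-3}$ & 5.1~\cite{CMS26}
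& 4.11--5.1\\ \hline
$Z'_{SSM}$ & $ee+\mu\mu$ & $5.56\times10^{-3}$ & 5.9~\cite{CMS26}
& 4.63--5.9\\ \hline
\end{tabular}
\end{center}
\caption{\label{tab} Benchmarks and their observed 95\% CL lower mass limits.
The last column shows the masses below each limit at which the $B_3-L_2$ rate is
guaranteed to exceed that of the benchmark. The first four rows use
(\ref{high}) and hold for all quark mixing. The last row uses (\ref{highBs}).}
\end{table}

For $M\ge1$~TeV, (\ref{pdf}) shows that a benchmark with coefficients
$\hat c_u,\hat c_d$ is exceeded whenever
\begin{equation}
c_u^\ell\ge\hat c_u+\hat c_d. \label{dom}
\end{equation}
We use the benchmarks in Table~\ref{tab}. From Table~1 of Ref.~\cite{CMS21},
$\hat c_u=\hat c_d=7.90\times10^{-4}$ for $Z'_\psi$, whereas
$\hat c_u=2.43\times10^{-3}$ and $\hat c_d=3.13\times10^{-3}$ for the
sequential $Z'_{SSM}$.

The two dark matter mediators of Ref.~\cite{CMS21} have quark coupling 0.1, so
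that $\hat c_u=\hat c_d=0.02\,BR$. In units of $M/(24\pi)$, each light quark
flavour contributes 0.06 to their widths. The vector mediator has lepton
coupling 0.01, and we use the limit for heavy dark matter. Counting five quark
flavours gives $BR\le2\times10^{-4}/0.30$. The axial mediator has lepton
coupling 0.1, and we use the limit for massless Dirac dark matter with unit
coupling. Dark matter, quarks and charged leptons then give
$BR\le0.02/2.41$ at the relevant masses. The table uses these upper bounds.

Solving (\ref{dom}) for $m$ gives the last column of Table~\ref{tab}. The first
four intervals cover $1\le m<5.1$. Together with the low mass exclusion, this
establishes (\ref{main}). If (\ref{Bs}) holds, the last row extends the
excluded domain to
\begin{equation}
0.15~\text{TeV}<M_{Z'}<5.9~\text{TeV}. \label{mainBs}
\end{equation}
This covers in particular the ansatz of
Refs.~\cite{Allanach20,AG,Allanach24}.

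It remains to treat points whose couplings are so far above (\ref{key}) that
the $Z'$ is wide. Rescale $(a,g)\to\lambda(a,g)$ at fixed $M$ and $V_P$. The
signal at di-lepton invariant mass squared $\hat s$ is proportional to
\begin{equation}
\frac{\lambda^4}{(\hat s-M^2)^2+\lambda^4M^2\Gamma^2},
\end{equation}
which is non-decreasing in $\lambda$ for every $\hat s$. It therefore suffices
to exclude the point with $\lambda\le1$ at which (\ref{dom}) is saturated in
the weaker of the channels used. The bounds on $S$, $N_\ell$ and (\ref{up})
give $\Gamma/M\le8.2\,c_u^\ell$ for either sign of $t$. The rescaled point thus
has $\Gamma/M\le1.3\%$ in the first four rows of the table and
$\Gamma/M\le4.6\%$ in the last. Below 1~TeV it is narrower still. These widths
are well inside the range, up to 12\%, over which (\ref{cucd}) is applied in
Refs.~\cite{Accomando,CMS21}.

The intervals in Table~\ref{tab} overlap only slightly near 1.9~TeV and
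4.2~TeV. This reflects the spacing of the available benchmarks and does not
mean that the exclusion is marginal there. At 1.92~TeV, both of our minimum
rates exceed that of the vector mediator by a factor of more than 12. At
4.29~TeV, the minimum di-muon rate is at least five times that of $Z'_\psi$.

\section{Discussion\label{sec:disc}}

The two Wilson coefficients in (\ref{C9}) fix the leptonic branching ratios of
the $B_3-L_2$ gauge boson through (\ref{t}), and bound its coupling to up
quarks through (\ref{key}). A quark mixing ansatz is therefore unnecessary for
setting a mass limit. A $Z'$ heavier than 150~GeV which explains the NCBAs in
the sense of (\ref{region}) must lie between 5.1~TeV and 37~TeV. The
corresponding range in Ref.~\cite{Allanach20}, with its ansatz and its
$2\sigma$ value of $C_9^\mu$, is 1.9--43~TeV. Run~3 data supply only the last
part of our exclusion: the Run~2 combined limit on $Z'_\psi$~\cite{CMS21}
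already gives 4.56~TeV.

The inequalities (\ref{key}) and (\ref{rate}) are independent of any fit, but
the numerical mass limits are not. Part of the gain over the 2.8~TeV of
Ref.~\cite{Allanach24} comes from the choice of fit. By (\ref{match}), the
best-fit point of Ref.~\cite{AG} has $(C_9^e,\Delta)\approx(-0.47,-0.44)$,
just inside (\ref{region}). However, the 95\% CL region of that fit extends to
$|C_9^e|<0.1$. We do not claim (\ref{main}) for such small values. For any
other fit with $t>0$, the masses excluded for all quark mixing follow from
inserting (\ref{t}) and (\ref{rate}) into (\ref{dom}).

The surviving heavy region has two notable features. First, (\ref{pos}),
(\ref{neg}) and (\ref{main}) require $|\epsilon|>0.6$, so the kinetic mixing
cannot be a small perturbation. Second, the $Z'$ does not decouple as it
becomes heavier. The family universal part of its contact interactions
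corresponds to an oblique parameter~\cite{Barbieri}
\begin{equation}
Y_{\text{obl}}=\frac{a^2M_W^2}{g'^2M^2}\ge1.5\times10^{-4},
\end{equation}
which rises to $4.2\times10^{-4}$ if (\ref{Bs}) holds. This is the size of
effect to which high mass Drell-Yan spectra are expected to be
sensitive~\cite{Farina}. A fit to those spectra, including the muon-specific
operators, might test all remaining masses at once. We have not performed one.

Nor have we closed the window below 150~GeV. Inequality (\ref{key}) still holds
there, provided that $M$ is well above the $B$ meson mass. For $M\ll M_Z$ it
requires a coupling to $J_{em}$ of at least $1.3\times10^{-4}\,e\,M/$GeV, which
provides a definite target for low mass di-muon
searches~\cite{CMSlow,ATLASlow}. Finally, our argument relies on the muon
carrying the $X$ charge and on the electron carrying none. It does not apply to
the $B_3-L_3$ variant mentioned in Ref.~\cite{Allanach24}, or to models in
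which the electron is charged under the new symmetry~\cite{PlanB,PlanBLHC}.

\appendix
\section{Neutral gauge boson mixing\label{app}}

We record the standard diagonalisation~\cite{Babu} in our notation. The
substitutions
\begin{equation}
B_\mu\to B_\mu-\frac{\epsilon}{\sqrt{1-\epsilon^2}}X_\mu,\qquad
X_\mu\to\frac{X_\mu}{\sqrt{1-\epsilon^2}}
\end{equation}
make the kinetic terms in (\ref{lag}) canonical. The new $X_\mu$ couples to
$aY+gX$. Let $g_Z=g'/s_W$, $\beta=a/g_Z$ and $M_0=g_Zv/2$, where $v=246$~GeV.
The mass terms, including their dependence on the Higgs boson $h$, are
\begin{equation}
\frac12M_0^2\left(1+\frac hv\right)^2(Z_\mu-\beta X_\mu)^2
+\frac12M^2X_\mu X^\mu.
\end{equation}
To leading order in the mixing, the squared masses are $M_0^2(1-\beta^2\delta)$
and $M^2(1+\beta^2\delta)$, and $Z'_\mu=X_\mu-\beta\delta Z_\mu$. The quantity
$\beta^2\delta$ is the fractional shift of $M_Z^2$, which electroweak data
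restrict to the per mille level. We neglect relative corrections of this order.
Since $Z_\mu$ couples to $g_Z(c_W^2T_3-s_W^2Y)$, the $Z'$ couples to
$aY+gX-a\delta(c_W^2T_3-s_W^2Y)$, which is (\ref{coup}).

The $Z'W^+W^-$ vertex is $-\beta\delta$ times the SM $ZW^+W^-$ vertex, and the
$Z'Zh$ vertex has magnitude $|a|M_Z(1+\delta)$. The usual two-body widths then
give
\begin{equation}
S_B=\frac{(1+\delta)^2}8\left[(1-4w)^{3/2}(1+20w+12w^2)
+\sqrt k\,(k+12z)\right],
\end{equation}
where $w=M_W^2/M^2$, $z=M_Z^2/M^2$, $y=m_h^2/M^2$ and $k=(1-z-y)^2-4zy$. Each
term is present only above its threshold. Both tend to 1 at large $M$, so
$S_B\to1/4$. The first term never exceeds 1.51. Below the $Zh$ threshold,
$\delta<0.59$ therefore gives $S_B<0.48$. Above it, $z<0.18$, $k\le1$ and
$(1+\delta)^2<1.49$, so $S_B<0.87$. In either case $S_B<1$.

\end{document}
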